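\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\def\bA{{\bf A}}\def\bC{{\bf C}}\def\bD{{\bf D}}\def\bG{{\bf G}}
\def\bM{{\bf M}}\def\bU{{\bf U}}\def\bV{{\bf V}}\def\bX{{\bf X}}
\def\bY{{\bf Y}}\def\bZ{{\bf Z}}\def\bh{{\bf h}}\def\one{{\bf 1}}
\def\bGamma{{\boldsymbol{\Gamma}}}\def\btau{{\boldsymbol{\tau}}}
\def\bpsi{{\boldsymbol{\psi}}}\def\bTheta{{\boldsymbol{\Theta}}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}\def\cR{{\mathcal R}}

\begin{document}
\title{The complete parafermion algebra of the open $\tau_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baxter conjectured linear, quadratic and $N$th-power relations for the
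parafermions of the open $\tau_2$ model. The first two were proved by
Au-Yang and Perk. We prove the third, with its constants, for all $N$,
all chain lengths and all parameters. We also find the necessary and
sufficient condition for the linear relation to be the shortest one.
Under this condition we obtain the operators explicitly, exceptional
points included, and find the Jordan form of the transfer matrix. For
$N\ge3$ we determine the group preserving the span of the parafermions.
It is larger than Baxter suggested, by a finite cyclic factor.
\end{abstract}

\section{Introduction}

In 1989 Baxter \cite{Bax89} found a clock Hamiltonian on an open chain
of $L$ sites whose energies are the $N^L$ sums $-\sum_k\omega^{n_k}r_k$,
where $\omega=\rme^{2\pi\rmi/N}$. It is a limit of the $\tau_2$ model,
which connects the six-vertex and chiral Potts models \cite{BS,BBP}.
The inhomogeneous $\tau_2$ model with open boundaries has a spectrum of
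the same kind \cite{Bax04}. Fendley \cite{Fen} explained the clock
spectrum by constructing $NL$ shift operators, the free parafermions.
Baxter \cite{BaxPf} then extended this construction to the open
$\tau_2$ model, in a series of conjectures based on small chains.

Let $N\ge2$ and $L\ge1$. The transfer matrix
$\btau_2(t)=\one+\omega t\cH+\cdots$, defined in section 2, depends on
complex parameters $a_j,c_j,d_j$ and satisfies
\be
\prod_{n=0}^{N-1}\btau_2(\omega^nt)=f(t^N)\one,\qquad
f(t^N)=\sum_{\ell=0}^Ls_\ell t^{N\ell}=\prod_{k=1}^L(1-r_k^Nt^N).
\label{f}\ee
The parafermions are generated from the boundary spin by
\be
\bGamma_0=\bZ_1^{-1},\qquad
\bGamma_{j+1}=(\omega^{-1}-1)^{-1}[\cH,\bGamma_j].
\label{Gj}\ee
Au-Yang and Perk \cite{AP1} proved the conjectures (B4.8) and
(B4.3).\footnote{As in \cite{AP1}, the prefix B refers to the equations
of \cite{BaxPf}.} The latter is
\be
s_0\bGamma_{NL+j}+s_1\bGamma_{NL-N+j}+\cdots+s_L\bGamma_j=0,
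\label{lin}\ee
so that at most $NL$ of the $\bGamma_j$ are independent. When the
$r_k^N$ are distinct and nonzero, one can write
$\bGamma_j=\sum_{p,k}(\omega^pr_k)^j\widehat\bGamma_{p,k}$, with raising
operators $\widehat\bGamma_{p,k}$. In a sequel \cite{AP2} they proved
the exchange relations (B5.4) of these operators, which amount to
\be
\bGamma_{j+1}\bGamma_i-\omega\bGamma_i\bGamma_{j+1}
=\omega\bGamma_j\bGamma_{i+1}-\bGamma_{i+1}\bGamma_j,\qquad i,j\ge0.
\label{exch}\ee
Mann, Elman, Wood and Chapman \cite{MEWC} obtained the exchange
relations for a class of models that includes the multispin chains of
\cite{AlPi}. They also evaluated the cyclic product of the $N$ operators
of a single mode $k$.

To our knowledge, two of Baxter's proposals have remained open. The
first is (B5.2), which replaces the Clifford relation of the Ising case:
for all $\rho_{p,k}$,
\be
\Bigg(\sum_{k=1}^L\sum_{p=0}^{N-1}\rho_{p,k}\widehat\bGamma_{p,k}\Bigg)^N
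=\sum_{k=1}^L\beta_k\,\rho_{0,k}\cdots\rho_{N-1,k}\,\one,
\label{B52}\ee
with unspecified constants $\beta_k$. Baxter checked its derivation from
(B5.4) for $N\le6$. The second concerns the group $\cG$ of invertible
matrices that preserve the span of the $\bGamma_j$ under conjugation. In
section 6 of \cite{BaxPf} it is suggested that for $N>2$ all its
elements commute with $\btau_2(t)$. Moreover, the
$\widehat\bGamma_{p,k}$ are undefined where some $r_k^N$ coincide. Such
exceptional points were found in the clock chain by Henry and Batchelor
\cite{HB}. Recent work on the periodic chain \cite{LLB,FC} concerns
different questions.

To state our results, let $f_0$ be $f$ with $d_0$ set to zero, and write
\be\fl
f_0(t^N)=\prod_{i=1}^{L-1}(1-y_i^Nt^N),\qquad
\frac{f_0(t^N)}{f(t^N)}=\sum_{n\ge0}m_nt^{Nn},\qquad
\cD=\prod_{k}r_k^N\prod_{k,i}(r_k^N-y_i^N)^2,
\label{f0}\ee
with any choice of the roots $y_i$. We call the chain \emph{regular} if
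$\cD\ne0$. This allows the $r_k^N$ to coincide, and it holds for every
clock chain with nonzero couplings. For a polynomial $g=\sum g_jz^j$ put
$\bGamma[g]=\sum g_j\bGamma_j$ and $\mu(g)=\sum_ng_{Nn}m_n$. We shall
prove the following.

\medskip\noindent{\bf(I)} \emph{For all parameters and all polynomials $g$,}
\be
\bGamma[g]^N=\mu\big(g(z)g(\omega z)\cdots g(\omega^{N-1}z)\big)\,\one.
\label{power}\ee
\emph{In particular (B5.2) holds, with}
\be
\beta_k=\prod_{i=1}^{L-1}(r_k^N-y_i^N)\Big/\prod_{l\ne k}(r_k^N-r_l^N).
\label{beta}\ee
\emph{Identity (\ref{power}) also holds for the models of \cite{AlPi,MEWC}.}

\medskip\noindent{\bf(II)} \emph{The following are equivalent:
(a) the chain is regular;
(b) $\bGamma_0,\dots,\bGamma_{NL-1}$ are linearly independent;
(c) the products $\bGamma_0^{n_0}\cdots\bGamma_{2L-1}^{n_{2L-1}}$ with
$0\le n_j<N$ are a basis of all $N^L\times N^L$ matrices;
(d) the $\bGamma_j$ generate all such matrices.
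In that case (\ref{exch}) and $\bGamma_j^N=(-1)^{j(N-1)}m_j\one$ are a
complete set of relations for $\bGamma_0,\dots,\bGamma_{2L-1}$.}

\medskip\noindent{\bf(III)} \emph{Let $\cR$ be the ring of symmetric
polynomials in $x_1,\dots,x_L$, modulo the coefficients of
$\prod_k(1-x_k^Nt^N)-f(t^N)$. The space of states of a regular chain can
be identified with $\cR$ in such a way that}
\be
\btau_2(t)=\prod_{k=1}^L(1-\omega tx_k),\qquad
\bGamma_j=\sum_{k=1}^Lx_k^j\,
\frac{\prod_{i=1}^{L-1}(x_k-y_i)}{\prod_{l\ne k}(x_k-x_l)}\,T_k,
\label{model}\ee
\emph{where $T_k$ replaces $x_k$ by $x_k/\omega$.}

\medskip\noindent{\bf(IV)} \emph{For a regular chain, let
$r_1^N,\dots,r_c^N$ be the distinct values of the $r_k^N$, with
multiplicities $n_1,\dots,n_c$. Each splitting
$n_i=n_{i,0}+\cdots+n_{i,N-1}$ gives an eigenvalue
$\prod_{i,p}(1-\omega^{p+1}r_it)^{n_{i,p}}$ of the family $\btau_2(t)$,
with exactly one joint eigenvector. With $(q)_n=(1-q)\cdots(1-q^n)$ and
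$B_{-1}=0$, put}
\be
\sum_{j=0}^\delta B_jq^j=\prod_{i=1}^c\frac{(q)_{n_i}}{\prod_p(q)_{n_{i,p}}},
\qquad\delta=\sum_{i=1}^c\sum_{p<p'}n_{i,p}n_{i,p'}.
\label{betti}\ee
\emph{On the joint generalized eigenspace, for all but finitely many
$t$, the Jordan form of $\btau_2(t)$ has $B_j-B_{j-1}$ blocks of size
$\delta+1-2j$ for each $0\le j\le\delta/2$. The largest block of $\cH$
there has size $\delta+1$.}

\medskip\noindent{\bf(V)} \emph{Let $N\ge3$, let the chain be regular,
and let $\nu=\gcd\{\ell\ge1:s_\ell\ne0\}$. Then $\cG$ consists of the
nonzero multiples of the matrices}
\be\fl
\btau_2(t_1)\cdots\btau_2(t_n)\bV_\zeta,\qquad n\ge0,\quad\zeta^{N\nu}=1,
\qquad\bV_\zeta\btau_2(t)\bV_\zeta^{-1}=\btau_2(\zeta t),
\label{group}\ee
\emph{where the $\btau_2(t_i)$ are invertible and $\bV_\zeta$ is the
substitution $x\to\zeta x$ in $\cR$. The elements commuting with
$\btau_2(t)$ form a subgroup of index $N\nu$, which contains the
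identity component.}

\medskip
Several of the tools are borrowed. Section 2.2 is a form of fusion and
averaging \cite{BBP,Tar}. Section 3.2, which treats generic parameters,
is the usual separation of variables \cite{Tar,Ior,GIPS}. Difference
operators like (\ref{model}) occur in \cite{GKLO} and, for generic
$\omega$, in the work of Di Francesco and Kedem \cite{DFK}, where
(\ref{exch}) appears as a relation of quantum affine $sl_2$. The
determinant in section 5.2 resembles the discriminants of \cite{NTY}.
Flag manifolds, which enter in section 6, play a similar role for Bethe
algebras \cite{RSTV}.

\section{Transfer matrix and Hamiltonian}

\subsection{Generating function of the $\bGamma_j$}

Let $\bX_j,\bZ_j$ be the shift and clock matrices of site $j$, with
$\bZ_j\bX_j=\omega\bX_j\bZ_j$ and $\bX_j^N=\bZ_j^N=\one$. In Baxter's
normalization $b_j=1$, the $\cL$-matrices of \cite{AP1} are
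\be\fl
\cL_j=\left[\begin{array}{cc}
\one-\omega td_{2j-2}d_{2j-1}\bX_j&
-\omega t\bZ_j(c_{2j-1}-d_{2j-2}a_{2j-1}\bX_j)\\
\bZ_j^{-1}(c_{2j-2}-\omega a_{2j-2}d_{2j-1}\bX_j)&
\omega a_{2j-2}a_{2j-1}\bX_j-\omega tc_{2j-2}c_{2j-1}
\end{array}\right].
\label{Lj}\ee
Let $\bA(t)$ and $\bC(t)$ be the upper and lower entries of the first
column of $\cL_1\cdots\cL_L$. Then $\btau_2(t)=\bA(t)$. Since $\bA$ does
not contain $a_0$ or $c_0$, we are free to set $a_0=0$ and $c_0=1$. The
constant part of $\cL_j$ is lower triangular and its linear part is
upper triangular. Hence $\bA(0)=\one$, $\bC(0)=\bZ_1^{-1}$,
$\deg\bC\le L-1$, and the coefficient of $t^L$ in $\bA$ is
$(-\omega)^Ld_0\cdots d_{2L-1}\bX_1\cdots\bX_L$.

For all parameters the Yang--Baxter equation gives
$[\bA(t),\bA(u)]=[\bC(t),\bC(u)]=0$ and
\be
(t-u)\bA(t)\bC(u)=(\omega t-u)\bC(u)\bA(t)-(\omega-1)t\,\bC(t)\bA(u),
\label{YB}\ee
see section 3 and appendix A of \cite{AP1}. Eliminating $\bC(t)\bA(u)$
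between (\ref{YB}) and the same equation with $t\leftrightarrow u$, we get
\be
\omega(t-u)\bC(u)\bA(t)=(t-\omega u)\bA(t)\bC(u)+(\omega-1)t\,\bA(u)\bC(t).
\label{YB2}\ee
At $u=\omega t$, (\ref{YB}) becomes
\be
\bA(t)\bC(\omega t)=\bC(t)\bA(\omega t).
\label{string}\ee
Put $\bG(u)=\bC(u)\bA(u)^{-1}$ and multiply (\ref{YB}) on the right by
$\bA(t)^{-1}\bA(u)^{-1}$. The terms linear in $t$ give
\be
\omega u[\cH,\bG(u)]=(1-\omega)(\bG(u)-\bG(0)),
\label{Grec}\ee
which is the recursion (\ref{Gj}). Therefore
\be
\bGamma(t)\equiv\sum_{j\ge0}t^j\bGamma_j=\bC(t)\bA(t)^{-1}
=\bA(t/\omega)^{-1}\bC(t/\omega).
\label{gen}\ee

\subsection{Functional relations}

Consider any pair $(\bA,\bC)$ obeying (\ref{string}). A product of $N$
factors $\bA$ or $\bC$, with arguments $t,\omega t,\dots,\omega^{N-1}t$
in this order, depends only on the number $n$ of factors $\bC$. Call it
$\bU_n(t)$. Suppose that $\bY^N=\one$, $\bA\bY=\bY\bA$ and
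$\bC\bY=\omega\bY\bC$, and define a \emph{step} by
\be
\bA'=\bA-\omega t\alpha\,\bC,\qquad\bC'=\bY(\alpha'\bA-\omega a\,\bC).
\label{step}\ee
Moving $\bY$ to the left shows that $(\bA',\bC')$ again obeys
(\ref{string}), and that
\be
\bU'_n(t)=\bY^n\prod_{i=1}^n(\alpha'\xi-\omega^ia\eta)
\prod_{i=n+1}^N(\xi-\omega^it\alpha\eta).
\label{Un}\ee
Here we have put the factors $\bC'$ first, and after expansion
$\xi^{N-m}\eta^m$ stands for $\bU_m(t)$. In particular
\be
\bU'_0=\bU_0-(t\alpha)^N\bU_N,\qquad\bU'_N=\alpha'^N\bU_0-a^N\bU_N.
\label{avg}\ee

Multiplying a column $(\bA,\bC)$ on the sites $j+1,\dots,L$ by $\cL_j$
is the same as replacing $\bC$ by $\bZ_j\bC$, which multiplies $\bU_n$
by $\bZ_j^n$, and then making two steps, with
\[\fl
(\alpha,\alpha',a,\bY)=(c_{2j-1},d_{2j-1},a_{2j-1},\bX_j)
\quad\hbox{and then}\quad(d_{2j-2},c_{2j-2},a_{2j-2},\bZ_j^{-1}).
\]
We start from $(\one,0)$. By (\ref{avg}), $\bU_0$ and $\bU_N$ are always
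scalar polynomials in $t^N$. As the last step has $a_0=0$ and $c_0=1$,
the whole chain has
\be
\bU_0=f(t^N)\one,\qquad\bU_N=f_0(t^N)\one,\qquad\bU_1(t)=f(t^N)\bGamma(t).
\label{U}\ee
Since $\deg\bU_1\le NL-1$, the last equation contains (\ref{lin}). Thus
$\bGamma[g]$ depends only on $g$ modulo
\be
P(z)=\prod_{k=1}^L(z^N-r_k^N).
\ee

\subsection{The clock chain and generic parameters}

If all $a_j$ vanish, we have the clock Hamiltonian
\be
\cH=-\sum_{j=1}^{2L-1}\lambda_j\bh_j,\qquad
\bh_{2j-1}=\bX_j,\quad\bh_{2j}=\bZ_j\bZ_{j+1}^{-1},
\ee
with $\lambda_{2j-1}=d_{2j-2}d_{2j-1}$ and $\lambda_{2j}=c_{2j-1}c_{2j}$.
In this case (\ref{avg}) gives the continued fraction
\be
f_0/f=1/\big(1-\lambda_1^Nt^N/\big(1-\lambda_2^Nt^N/
\big(\cdots/(1-\lambda_{2L-1}^Nt^N)\big)\big)\big).
\ee
Put $\kappa_j=\lambda_1\cdots\lambda_j$, with $\kappa_0=1$, and
$\Delta_{2n+\epsilon}=\det(m_{i+k+\epsilon})_{0\le i,k\le n}$ for
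$\epsilon=0,1$. The classical formulae of Stieltjes \cite{Wall} state
that $m_j-\kappa_j^N$ is a polynomial in
$\lambda_1^N,\dots,\lambda_{j-1}^N$, and that
$\Delta_j=(\kappa_j\kappa_{j-2}\kappa_{j-4}\cdots)^N$. Hence every
sequence $1,m_1,\dots,m_{2L-1}$ with $\Delta_1\cdots\Delta_{2L-1}\ne0$
comes from a clock chain with nonzero couplings.

Now return to general parameters. If the $r_k^N$ are distinct and
nonzero, partial fractions give $m_n=\sum_k\beta_kr_k^{Nn}$ with
$\beta_k$ as in (\ref{beta}), that is,
\be
\mu(g)=\frac1N\sum_{k=1}^L\beta_k\sum_{p=0}^{N-1}g(\omega^pr_k).
\label{mu}\ee
Then $\Delta_{2L-2}=\prod_k\beta_k\prod_{k<l}(r_k^N-r_l^N)^2$ and
$\Delta_{2L-1}=\Delta_{2L-2}\prod_kr_k^N$, so that
\be
\cD=\Delta_{2L-2}\Delta_{2L-1}.
\label{DD}\ee
We call the parameters \emph{generic} if the $r_k^N$ are distinct and
$\Delta_1\cdots\Delta_{2L-1}\ne0$. Each condition is the nonvanishing of
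a polynomial in the parameters, and each is met by some clock chain
(for the first, decouple the sites). So generic parameters are dense,
and a polynomial identity that holds for them holds always. This applies
to (\ref{DD}). In particular, generic chains are regular, and a clock
chain has $\cD=\prod_{j=0}^{2L-1}\kappa_j^N$.

\section{Explicit form of $\bGamma_j$}

\subsection{Difference operators}

For a polynomial $\phi$ and a symmetric polynomial $F$, put
\be\fl
(\bD[\phi]F)(x)=\sum_{k=1}^L\frac{\phi(x_k)}{\prod_{l\ne k}(x_k-x_l)}F(T_kx),
\qquad w(z)=\prod_{i=1}^{L-1}(z-y_i).
\ee
Multiplied by the Vandermonde determinant, $\bD[\phi]F$ becomes an
antisymmetric polynomial, so it is itself a symmetric polynomial. Also,
$\bD[\phi]$ commutes with symmetric polynomials in the $x_k^N$, and
therefore acts on $\cR$. The second formula in (\ref{model}) reads
$\bGamma[g]=\bD[wg]$. We have $\bD[P\phi]=0$ on $\cR$, because $P(x_k)$
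is a combination of the defining relations of $\cR$ with powers of $x_k$
as coefficients.

The symmetric polynomials in the $x_k$ form a free module of rank $N^L$
over those in the $x_k^N$. Indeed, both are graded polynomial rings, the
first is finite over the second, and the degrees of their $L$ generators
differ by a factor $N$. Thus $\dim\cR=N^L$ for all parameters. In a
fixed basis of this module, the matrices of (\ref{model}) depend
polynomially on the $s_\ell$ and $y_i$.

\subsection{Proof of (\ref{model}) for generic parameters}

By (\ref{f}), a joint left eigenvector $\langle x|$ of the $\bA(t)$ has
eigenvalue $\prod_k(1-\omega tx_k)$, with $x_k^N=r_k^N$. Put
$u_k=1/(\omega x_k)$, so that $\langle x|\bA(u_k)=0$. By (\ref{YB2}),
the vector $\langle x|\bC(u_k)$ lies in the joint eigenspace labelled by
$T_kx$. On the sum of the joint eigenspaces define $S_k$ by
\be
\langle x|S_k=\langle x|\bC(u_k)\Big/\prod_{i=1}^{L-1}(1-y_i/x_k).
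\ee
The denominator is nonzero by regularity. The $S_k$ commute because the
$\bC(u)$ do, and $S_k^N=1$ because $\bU_N=f_0\one$.

Starting from one joint eigenvector, the $S_k$ therefore produce $N^L$
nonzero vectors $\langle x|$ with different eigenvalues. They form a
basis, with $\langle x|S_k=\langle T_kx|$. The last form in (\ref{gen})
and $\deg\bC\le L-1$ now give
\be\fl
\langle x|\bGamma(t)=\frac{\langle x|\bC(t/\omega)}{\prod_k(1-tx_k)}
=\sum_{k=1}^L\frac1{1-tx_k}\,\frac{w(x_k)}{\prod_{l\ne k}(x_k-x_l)}\langle T_kx|.
\ee
So (\ref{model}) holds on the functions $F(x)=\langle x|F\rangle$ on the
$N^L$ points $x$. Symmetric polynomials separate these points, so
evaluation identifies $\cR$ with this space of functions. The other
regular parameters are treated in section 5.3.

\section{Proof of (B5.2)}

The identities proved in this section are polynomial in the parameters,
so we may assume these generic and use (\ref{model}).

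\subsection{The $N$th power}

Put $\phi=wg$. Then $\bD[\phi]^N$ is a sum over words $(k_1,\dots,k_N)$.
Let $x^{(i)}=T_{k_1}\cdots T_{k_{i-1}}x$ and $z_i=x^{(i)}_{k_i}$. The
word contributes $T_{k_1}\cdots T_{k_N}$ with coefficient
\be
\prod_{i=1}^N\frac{\phi(z_i)}{\prod_{l\ne k_i}(z_i-x_l^{(i)})}.
\label{word}\ee
Since $\prod_p(\omega^pz-y)=(-1)^{N-1}(z^N-y^N)$ and $T_k^N=1$, the word
$(k,\dots,k)$ contributes $\beta_k\prod_pg(\omega^pr_k)\one$. By
(\ref{mu}), these $L$ words add up to the right-hand side of
(\ref{power}). We must show that the others cancel.

Fix the number of occurrences of each letter, all these numbers being
less than $N$. The set $\{z_1,\dots,z_N\}$ is then fixed. It has $N$
distinct elements and is a union of strings
$x_k,x_k/\omega,x_k/\omega^2,\dots$, one for each letter that occurs.
For $l\ne k_i$ we have the telescoping product
\be
\frac1{z_i-x_l^{(i)}}=\frac1{z_i-x_l}\prod_{j<i,\;k_j=l}\frac{z_i-z_j}{z_i-z_j/\omega},
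\ee
whose factors we write as
\be
\frac{z_i-z_j}{z_i-z_j/\omega}=
\frac{\omega(z_i-z_j)^2}{(\omega z_i-z_j)(z_i-\omega z_j)}\cdot
\frac{z_i-\omega z_j}{z_i-z_j}.
\ee
The first factor on the right is symmetric in $z_i$ and $z_j$. Hence
(\ref{word}) is a factor independent of the word, times
\be
\prod_{j<i}\frac{z_i-\omega z_j}{z_i-z_j}.
\label{HL}\ee
Here we have also included the pairs with $k_i=k_j$. Their product is
independent of the word, and it is nonzero because each string has fewer
than $N$ elements.

The words correspond to those orderings of $\{z_1,\dots,z_N\}$ that keep
each string in its natural order. In any other ordering some $z/\omega$
precedes $z$, and (\ref{HL}) vanishes. So we may sum (\ref{HL}) over all
$N!$ orderings. By the Hall--Littlewood identity
\cite[III (1.4)]{Mac}, this sum is
$\prod_{n=1}^N(1-\omega^n)/(1-\omega)$, which is zero. This proves
(\ref{power}).

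If the $r_k^N$ are distinct and nonzero, choose $g$ with
$g(\omega^pr_k)=\rho_{p,k}$. Then (\ref{power}) and (\ref{mu}) give
(\ref{B52}) with (\ref{beta}). The choice $g=z^j$ gives
$\bGamma_j^N=(-1)^{j(N-1)}m_j\one$. The models of \cite{AlPi,MEWC} are
treated in the appendix.

\subsection{Quadratic expressions and traces}

Only the words $(k,\dots,k)$ have diagonal matrix elements. Hence, by
(\ref{mu}),
\be\fl
{\rm tr}\,\bGamma[g_1]\bGamma[g_2]\cdots\bGamma[g_N]
=N^L\mu\big(g_1(z)g_2(z/\omega)\cdots g_N(z/\omega^{N-1})\big)
\label{tr1}\ee
for any polynomials $g_1,\dots,g_N$.

For $K=\sum K_{ij}z^iz'^j$ write
$\bGamma[K]=\sum K_{ij}\bGamma_i\bGamma_j$. If $K=(z'-z/\omega)J(z,z')$,
the words $(k,k)$ drop out and the denominators $x_l-x_k/\omega$ cancel.
What remains is
\be\fl
\bGamma[K]=\sum_{k<l}
\frac{F(x_k,x_l)\,w(x_k)w(x_l)}{\prod_{m\ne k,l}(x_k-x_m)(x_l-x_m)}T_kT_l,
\qquad F=\frac{J(z,z')-J(z',z)}{z-z'}.
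\label{quad}\ee
In particular, $\bGamma[K]=0$ for symmetric $J$, which is (\ref{exch}).
Thus for all parameters $\bGamma[K]$ depends only on the symmetric
polynomial $F$, and we denote it by $\bM[F]$.

In a product of $N$ operators (\ref{quad}), a variable returns to its
value only if it is shifted by none or by all of the factors. Diagonal
terms therefore use the same pair $k,l$ in every factor. Apart from the
values of $F$, the coefficients of such a term multiply to
$-\beta_k\beta_l(r_k^N-r_l^N)^2$. So for symmetric $F$ and $F'$,
\be\fl
{\rm tr}\,\bM[F]\bM[F']\bM[1]^{N-2}=-\frac{N^L}2\,(\mu\otimes\mu)
\big((z^N-z'^N)^2F(z,z')F'(z/\omega,z'/\omega)\big).
\label{tr2}\ee

\section{When (B4.3) is the shortest relation}

\subsection{Linear independence}

We first prove that (a) and (b) of (II) are equivalent. With
$Q(z)=\prod_i(z^N-y_i^N)$, expansion at infinity gives
$z^{N-1}Q/P=\sum_j\mu(z^j)z^{-j-1}$. So $\mu(gh)=0$ for all $h$ if and
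only if $gz^{N-1}Q/P$ is a polynomial. Regularity means that $P$ is
coprime to $zQ$. For a regular chain, therefore, the form $\mu(gh)$ is
nondegenerate on
\be
\cB=\mathbb{C}[z]/(P).
\ee
If $\bGamma[g]=0$, then (\ref{tr1}) gives $\mu(gh)=0$ for all $h$, so
that $P$ divides $g$. Hence (a) implies (b).

If the chain is not regular, there are two cases. Suppose first that
some $r_k$ vanishes. Then $s_L=\pm(d_0\cdots d_{2L-1})^N=0$, so
$\deg\bA\le L-1$ and $\deg\bU_1\le N(L-1)<NL-1$. The coefficient of
$t^{NL-1}$ in the last equation of (\ref{U}) gives
$\bGamma_{NL-1}+s_1\bGamma_{NL-1-N}+\cdots=0$, and (b) fails.

Otherwise $f(t_0^N)=f_0(t_0^N)=0$ for some $t_0\ne0$. Consider the first
step (\ref{step}) after which $\bU'_0(t_0)=\bU'_N(t_0)=0$. The
determinant of (\ref{avg}) must vanish at this step, so
$a^N=(t_0\alpha\alpha')^N$. Multiplying $t_0$ by a power of $\omega$, we
may assume that $a=t_0\alpha\alpha'$. Then (\ref{Un}) gives
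\be
\bU'_n(t_0)=(\alpha'\bY)^n\,\bU'_0(t_0)=0\qquad\hbox{for all $n$}.
\ee
By (\ref{Un}) this persists in all later steps. Thus $\bU_1(t_0)=0$ for
the whole chain. By (\ref{U}) this is a linear relation among
$\bGamma_0,\dots,\bGamma_{NL-1}$ in which $\bGamma_{NL-1}$ has
coefficient $t_0^{NL-1}\ne0$. Again (b) fails.

\subsection{A basis of all matrices}

Put $\bh_0=\bZ_1^{-1}$ and $\bpsi_j=\bh_j\cdots\bh_1\bh_0$. We have
$\bh_{j+1}\bh_j=\omega\bh_j\bh_{j+1}$, while all other pairs commute.
The products $\bpsi_0^{n_0}\cdots\bpsi_{2L-1}^{n_{2L-1}}$ with
$0\le n_j<N$ are a basis of all matrices. Let $\Psi$ be the matrix that
expresses the products $\bGamma_0^{n_0}\cdots\bGamma_{2L-1}^{n_{2L-1}}$
in this basis. We claim that, for all parameters,
\be
\det\Psi=\cD^{\,N^{2L-1}(N-1)/2},
\label{det}\ee
which shows that (a) and (c) are equivalent.

Take first a clock chain. Let $\cA_j$ be the algebra generated by
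$\bh_0,\dots,\bh_j$, with $\cA_{-1}=0$. Then
\be
\bGamma_j-\kappa_j\bpsi_j\in\cA_{j-1},\qquad0\le j\le2L-1.
\ee
This follows by induction from (\ref{Gj}). The terms of $\cH$ with index
at most $j$ contribute elements of $\cA_j$, the later terms commute with
$\cA_{j-1}$, and the only one of those not commuting with $\bpsi_j$ has
$-[\bh_{j+1},\bpsi_j]=(\omega^{-1}-1)\bpsi_{j+1}$. Since
$\bpsi_j\cA_{j-1}=\cA_{j-1}\bpsi_j$, the matrix $\Psi$ is triangular in
the lexicographic order of $(n_{2L-1},\dots,n_0)$, with diagonal entries
$\prod_j\kappa_j^{n_j}$. As $\cD=\prod_j\kappa_j^N$, this gives
(\ref{det}).

For a generic chain, section 2.3 provides a clock chain with the same
$m_0,\dots,m_{2L-1}$. The two fractions $f_0/f$ then agree, because the
numerator of their difference has degree less than $2L$ in $t^N$. The
fraction of the generic chain is in lowest terms and has $\deg f=L$, so
both chains have the same $f$ and $f_0$. By section 3.2 their
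$\bGamma_j$ are simultaneously similar. Conjugation has determinant 1 on
the space of matrices, so (\ref{det}) holds generically, and hence
always.

Next, the relations (\ref{exch}) bring any product of
$\bGamma_0,\dots,\bGamma_{2L-1}$ to a combination of ordered products.
Indeed, for $j\ge i$ they replace $\bGamma_{j+1}\bGamma_i$ by
$\omega\bGamma_i\bGamma_{j+1}$, plus terms with indices in the same
range and a smaller sum of squares of the indices. The values of the
$\bGamma_j^N$ then reduce all exponents below $N$. The algebra defined
by these relations thus has dimension at most $N^{2L}$. For a regular
chain it maps onto all matrices, so there are no further relations.

\subsection{Irreducibility and proof of (\ref{model})}

Clearly (c) implies (d). Now assume (d), and choose generic parameters
converging to the given ones, with the $y_i$ converging too. Section 3.2
gives matrices that intertwine the $\btau_2(t)$ and $\bGamma_j$ of these
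chains with (\ref{model}), written in the fixed basis of section 3.1.
Normalize them to norm 1 and pass to a convergent subsequence. The limit
is a nonzero intertwiner from the given chain to $\cR$. Its kernel is
invariant under the $\bGamma_j$, and so is zero by (d). Both spaces have
dimension $N^L$. Hence (d) implies (\ref{model}), and (III) is proved.

Finally, suppose that (d) holds but the chain is not regular. Then $P$
has a root $z_0$ with $z_0w(z_0)=0$. The symmetric polynomials that
vanish at $x_L=z_0$ are preserved by every $\bD[wg]$. For the terms with
$k<L$ this is clear, and the term $k=L$ vanishes at $x_L=z_0$ because
either $w(z_0)=0$ or $z_0/\omega=z_0$. The quotient of $\cR$ by the
image of these polynomials is the corresponding ring for $L-1$ variables
and the polynomial $f(t^N)/(1-z_0^Nt^N)$. It has dimension $N^{L-1}$, so
this image is a proper nonzero invariant subspace. This contradicts (d)
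and completes the proof of (II).

\section{Exceptional points}

\subsection{Generalized eigenspaces}

Let the chain be regular. By (III), the coefficients of $\btau_2(t)$
generate $\cR$ and act on it by multiplication. The joint generalized
eigenspaces are therefore the local factors of $\cR$. There is one for
each unordered $L$-tuple $x$ with $\{x_k^N\}=\{r_k^N\}$, that is, for
each splitting in (IV).

Near such a point the variables fall into groups $(i,p)$ of size
$n_{i,p}$, in which we put $x_k=\omega^pr_i(1+\varepsilon_k)$. The
elementary symmetric functions of the $\varepsilon_k$ in each group are
local analytic coordinates on the space of unordered tuples. The map
$\varepsilon\mapsto r_i^N(1+\varepsilon)^N$ is locally invertible and
does not depend on $p$. So the relations of $\cR$ are locally equivalent
to the vanishing, for each $i$, of the elementary symmetric functions of
all $n_i$ variables $\varepsilon_k$ with that $i$.

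This is Borel's presentation \cite{Bor} of the cohomology ring of
$\mathcal F_1\times\cdots\times\mathcal F_c$, where $\mathcal F_i$ is the
manifold of flags in $\mathbb{C}^{n_i}$ with successive quotients of
dimensions $n_{i,p}$. Graded by degree in the $\varepsilon_k$, this ring
has the Poincar\'e polynomial (\ref{betti}). By Poincar\'e duality, only
the multiples of the top class are annihilated by all elements of
positive degree. Hence there is exactly one joint eigenvector.

\subsection{Jordan blocks}

Let $\sigma_{i,p}$ be the sum of the $\varepsilon_k$ in the group
$(i,p)$, so that $\sum_p\sigma_{i,p}=0$. We use two standard facts about
a class $\sigma=\sum_p\theta_p\sigma_{i,p}$ on $\mathcal F_i$, whose
complex dimension we call $\delta_i$.
\begin{enumerate}
\item The top power $\sigma^{\delta_i}$ is a fixed nonzero class times
$\prod_{p<p'}(\theta_p-\theta_{p'})^{n_{i,p}n_{i,p'}}$. This is the
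degree formula of \cite{BH}, the leading term of Weyl's dimension
formula.
\item If the $\theta_p$ are real and distinct, then $\sigma$ is a
K\"ahler class for a suitable ordering of the groups. By the hard
Lefschetz theorem \cite{GH}, $\sigma^{\delta_i-2j}$ then maps degree $j$
bijectively onto degree $\delta_i-j$, for $0\le j\le\delta_i/2$.
\end{enumerate}
The nilpotent part of $\cH=-\sum_kx_k$ is
$-\sum_{i,p}\omega^pr_i\sigma_{i,p}$. Its power $\delta=\sum_i\delta_i$
is nonzero by (i), and the next power vanishes. So the largest block of
$\cH$ has size $\delta+1$.

The matrix $\btau_2(t)$ divided by its eigenvalue is $1+\chi$, where the
part of $\chi$ of degree one is
\be
\chi_1=\sum_{i,p}\theta_{i,p}\sigma_{i,p},\qquad
\theta_{i,p}=-\frac{\omega^{p+1}r_it}{1-\omega^{p+1}r_it}.
\ee
Fix $i$ and take $|r_it|=1$ with $(r_it)^N\ne1$. The $\theta_{i,p}$ are
then distinct and all have real part $1/2$. Since
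$\sum_p\sigma_{i,p}=0$, the $i$th part of $\chi_1$ is $\rmi$ times a
class as in (ii). The determinants of the maps in (ii) are rational in
$t$, so these maps are bijective for all but finitely many $t$.

By the Clebsch--Gordan rule, $\chi_1$ has the same property on the
product of the $\mathcal F_i$. It therefore has the Jordan blocks listed
in (IV), and ${\rm rank}\,\chi_1^n=\sum_j\min(B_j,B_{j+n})$. The higher
terms of $\chi$ do not change these ranks. On the one hand, rescaling
the $\varepsilon_k$ shows that $\chi_1$ is a limit of multiples of
conjugates of $\chi$, so ${\rm rank}\,\chi^n\ge{\rm rank}\,\chi_1^n$. On
the other hand, $\chi^n$ raises degrees by at least $n$, so for every
$j_0$
\be
{\rm rank}\,\chi^n\le\sum_{j<j_0}B_j+\sum_{j\ge j_0}B_{j+n}.
\ee
As the $B_j$ are symmetric and unimodal, a suitable $j_0$ makes this
equal to ${\rm rank}\,\chi_1^n$. This proves (IV).

If at most two of the $n_{i,p}$ are nonzero for each $i$, every class in
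(ii) is a multiple of a single one, and $\cH$ has the same blocks as
$\btau_2(t)$. This covers $N=2$ and all double roots. In general it does
not. For $N=L=3$ and $n_{1,p}=1$, the local ring is
$\mathbb{C}[\sigma,\sigma']/(\sigma\sigma',\sigma^3+\sigma'^3)$, where
$\sigma=\sum_p\omega^p\sigma_{1,p}$ and
$\sigma'=\sum_p\omega^{-p}\sigma_{1,p}$. Here $\cH=-r_1\sigma$ has blocks
of sizes $4,1,1$, whereas (IV) gives sizes $4,2$ for $\btau_2(t)$.

All patterns of multiplicities occur already in clock chains with
nonzero couplings. To see this, fix any $f$ of degree $L$ with $f(0)=1$,
and let the numerator $f_0$ range over all polynomials of degree less
than $L$. By (\ref{DD}) with $n$ in place of $L$, the determinants
$\Delta_{2n-2}$ and $\Delta_{2n-1}$ are nonzero when $f_0/f$ in lowest
terms has a denominator of degree $n$. So for almost all $f_0$ none of
$\Delta_0,\dots,\Delta_{2L-1}$ vanishes. Normalizing $f_0(0)=1$, we
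obtain from section 2.3 a clock chain with this $f$. By (III), every
regular $\btau_2(t)$ is thus similar to the transfer matrix of a clock
chain.

\section{The group property}

In this section $N\ge3$ and the chain is regular. We use (\ref{model}),
and we identify the span of the $\bGamma_j$ with $\cB$ by
$g\mapsto\bGamma[g]$.

\subsection{Elements of the group}

Let $\theta(z)=\prod_i(1-\omega t_iz)$ be coprime to $P$. Then
$\bTheta=\prod_k\theta(x_k)=\prod_i\btau_2(t_i)$ is invertible, and every
product of invertible transfer matrices is of this form. The definition
of $\bD$ gives $\bTheta\,\bD[\phi\,\theta(z/\omega)]=\bD[\phi\,\theta(z)]\,\bTheta$,
so that
\be
\bTheta\,\bGamma[g]\,\bTheta^{-1}=\bGamma[g(z)\theta(z)/\theta(z/\omega)],
\label{Theta}\ee
with the division taken in $\cB$.

Next, $P(\zeta z)=P(z)$ if and only if $\zeta^{N\nu}=1$. For such
$\zeta$ the substitution $(\bV_\zeta F)(x)=F(\zeta x)$ preserves the
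relations of $\cR$ and conjugates $\btau_2(t)$ to $\btau_2(\zeta t)$.
Since $w$ is invertible in $\cB$, we also have
\be
\bV_\zeta\bGamma[g]\bV_\zeta^{-1}=\bGamma[\zeta^{1-L}g(\zeta z)w(\zeta z)/w(z)].
\label{Vz}\ee
So all the matrices (\ref{group}) belong to $\cG$.

\subsection{Pairs that $\omega$-commute}

For $g\in\cB$ let
\be
\cK(g)=\{h\in\cB:\ \bGamma[h]\bGamma[g]=\omega\bGamma[g]\bGamma[h]\}.
\ee
It contains $zg$, by (\ref{quad}) with $J=g(z)g(z')$. We show that
$\cK(1)$ consists of the multiples of $z$.

Let $h\in\cK(1)$ have degree less than $NL$, and put
$K=h(z)-\omega h(z')$, so that $\bGamma[K]=0$. Multiply by
$\bGamma[g]\bGamma_0^{N-3}$ and take the trace. By (\ref{tr1}) and the
nondegeneracy of $\mu$, we get $h(z)=\omega h(z/\omega)$. Thus
$h=z\,v(z^N)$ with $\deg v\le L-1$.

Write $Z=z^N$ and $Z'=z'^N$. Now $K=(z'-z/\omega)J$, with
\be
J=-\omega\left[v(Z')+z\,\frac{v(Z)-v(Z')}{z-\omega z'}\right].
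\ee
The polynomial $F$ of (\ref{quad}) is
\be\fl
F=\omega(\omega^2-1)\,\frac{v(Z)-v(Z')}{Z-Z'}\,E,\qquad
E=\frac{zz'(z^N-z'^N)}{(z-z')(z-\omega z')(z'-\omega z)}.
\ee
As $N\ge3$, the constant is nonzero and $E$ is a nonzero homogeneous
polynomial of degree $N-1$.

Since $\bM[F]=0$, (\ref{tr2}) shows that $(Z-Z')^2F$ is orthogonal under
$\mu\otimes\mu$ to all symmetric polynomials. Being symmetric itself, it
is orthogonal to all polynomials, and so vanishes modulo $P(z)$ and
$P(z')$. The monomials $z^iz'^j$ with $0\le i,j<N$ are a basis of
$\mathbb{C}[z,z']$ over $\mathbb{C}[Z,Z']$, so we may drop the factor
$E$. Therefore
\be
Zv(Z)+Z'v(Z')-Z'v(Z)-Zv(Z')\equiv0
\ee
modulo $\prod_k(Z-r_k^N)$ and $\prod_k(Z'-r_k^N)$. Suppose that $v$ has
degree $n\ge1$, so that $L\ge2$. The first two terms still contain one
variable each after reduction, and the last two are already reduced. The
coefficient of $Z^nZ'$ is then nonzero, a contradiction. So $v$ is
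constant, as claimed.

The space $\cK(g)$ is the kernel of a linear map depending linearly on
$g$. Hence $\cK(g)=\mathbb{C}zg$ for all $g$ in a nonempty Zariski-open
subset of $\cB$.

\subsection{Proof of (\ref{group})}

Let $\bV\in\cG$, and write $\bV\bGamma[g]\bV^{-1}=\bGamma[\Phi g]$. Then
$\Phi\cK(g)=\cK(\Phi g)$, so $\Phi(zg)$ is proportional to $z\Phi(g)$
for a dense set of $g$. The operator $\Phi^{-1}z^{-1}\Phi z$ on $\cB$
thus has a dense set of eigenvectors, and is a scalar $\zeta\ne0$.

Multiplication by $z$, which has minimal polynomial $P$, is therefore
similar to multiplication by $\zeta z$. As $P(0)\ne0$, this gives
$P(\zeta z)=P(z)$, that is, $\zeta^{N\nu}=1$. By (\ref{Vz}), the map
induced by $\bV\bV_\zeta^{-1}$ commutes with $z$. It is thus
multiplication by a unit $u$ of $\cB$.

Conjugation preserves the traces (\ref{tr1}), so
$\mu(g\prod_pu(\omega^pz))=\mu(g)$ for all $g$. Hence
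$\prod_pu(\omega^pz)=1$ in $\cB$. The ring $\cB$ is the product of its
local rings at the roots of $P$, and these are permuted freely by
$z\to\omega z$. Set $\theta=1$ in one local ring of each orbit, and
define it in the others by $\theta(z)=u(z)\theta(z/\omega)$. This is
consistent because the product of the $u(\omega^pz)$ is 1.

Adding a multiple of $P$, we can represent the unit $\theta$ by a
polynomial with $\theta(0)=1$. By (\ref{Theta}),
$\bTheta^{-1}\bV\bV_\zeta^{-1}$ then commutes with all $\bGamma_j$, and
it is a scalar by (II). This proves (\ref{group}).

We have $\bV\cH\bV^{-1}=\zeta\cH$ and $\cH\ne0$. So $\bV\mapsto\zeta$ is
a continuous homomorphism onto a cyclic group of order $N\nu$, whose
kernel consists of the elements commuting with $\btau_2(t)$. This
completes (V). In particular, every infinitesimal generator of $\cG$
commutes with $\btau_2(t)$, as Baxter found numerically. His suggestion
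for the whole group fails, because $\bV_\omega$ is always present.

\section{Summary}

The starting point was the formula $\bGamma(t)=\bC(t)\bA(t)^{-1}$ of
section 2. In section 3 it gave the explicit form (\ref{model}) for
generic parameters. Conjecture (B5.2) followed in section 4 from the
vanishing of a Hall--Littlewood sum at a root of unity. Being polynomial
in the parameters, (\ref{power}) needs no hypothesis.

In section 5 we showed that the single condition $\cD\ne0$ decides both
the length of the shortest linear relation and the irreducibility of the
algebra. The determinant (\ref{det}) does not vanish merely because some
$r_k^N$ coincide, and this allowed us to carry (\ref{model}) to the
exceptional points. The Jordan structure was read off from it in section
6. In section 7 the group $\cG$ was found from the pairs of parafermions
that $\omega$-commute.

Two things are not done here. For the Hamiltonian at a root of
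multiplicity three or more, we have an explicit matrix and the size of
the largest block, but no general closed formula for the smaller blocks.
For chains that are not regular, we have proved (I) and (II), but have
not classified the reducible representations that occur.

\appendix
\section{Other free-parafermion chains}

\subsection{The $N$th power from the exchange relations}

Let $\bGamma_0,\bGamma_1,\dots$ be elements of any complex associative
algebra that obey (\ref{exch}), and write
$\prod_pg(\omega^pz)=\sum_ng^{(n)}z^{Nn}$. We claim that
\be
\bGamma[g]^N=\sum_n(-1)^{n(N-1)}g^{(n)}\,\bGamma_n^N.
\label{univ}\ee
This extends Baxter's verification for $N\le6$ to all $N$.

Take $2L>\deg g$. Using (\ref{exch}) alone, as in section 5.2, write the
difference of the two sides as a combination of ordered products
$\bGamma_0^{n_0}\cdots\bGamma_{2L-1}^{n_{2L-1}}$ with $\sum n_j=N$. By
(\ref{power}), this combination vanishes in every clock chain of length
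$L$. Take the couplings nonzero. The products with all $n_j<N$ are then
independent of one another and of $\one$, by (II), so their coefficients
vanish. The remaining products are $\bGamma_j^N=\pm m_j\one$, where
$m_0=1$ and $(m_1,\dots,m_{2L-1})$ ranges over an open set. Their
coefficients vanish too, which proves (\ref{univ}).

\subsection{Multispin chains}

Let $\bh_0,\dots,\bh_M$ now be complex multiples of products of clock
and shift matrices, with $\bh_j^N=\gamma_j\one$ and $\gamma_0=1$. Let
$\ell(i)\ge i$ be nondecreasing. For $i<j$ assume that
$\bh_j\bh_i=\omega\bh_i\bh_j$ if $j\le\ell(i)$, and that the two commute
otherwise. Then $\cH=-\sum_{j\ge1}\bh_j$ has an oriented indifference
graph in the sense of \cite{MEWC}, and $\bGamma_0=\bh_0$ is an edge
operator. The chains of \cite{AlPi} are of this type.

For a set $S$ of indices put
\be
\bA_S(t)=\sum_I\prod_{i\in I}(-\omega t\bh_i),\qquad
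f_S(t^N)=\sum_I\prod_{i\in I}(-t^N\gamma_i),
\ee
where $I$ runs over the subsets of $S$ whose $\bh_i$ commute with one
another. We quote from section III of \cite{MEWC} that
\be
[\bA_S(t),\bA_S(u)]=0,\qquad\prod_{n=0}^{N-1}\bA_S(\omega^nt)=f_S(t^N)\one.
\label{MEWC}\ee
These identities are polynomial in the couplings, so they hold for
complex ones. Let $\bA,f$ belong to $S=\{1,\dots,M\}$ and $\bA_0,f_0$ to
$S=\{\ell(0)+1,\dots,M\}$, and put $\bC=\bh_0\bA_0$. We show that
(\ref{power}) holds, with the $\bGamma_j$ defined by the recursion
(\ref{Gj}) and the $m_n$ by $f_0/f$.

Each set $I$ contains at most one of the indices $1,\dots,\ell(0)$, so
\be
\bA(t)\bh_0-\omega\bh_0\bA(t)=(1-\omega)\bC(t).
\label{edge}\ee
Apply (\ref{MEWC}) to $S=\{0,\dots,M\}$, with $\bh_0$ multiplied by
$\lambda$. The matrices $\bA(t)-\omega t\lambda\bC(t)$ then commute, and
the terms linear in both $\lambda$ and $t$ give
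$\omega u[\cH,\bC(u)]=[\bA(u),\bh_0]$. With (\ref{edge}) this is
(\ref{Grec}), so $\bGamma(t)=\bC(t)\bA(t)^{-1}$. Commuting (\ref{edge})
repeatedly with $\cH$, we obtain, as power series in $t$,
\be
\bA(t)\bGamma[g]\bA(t)^{-1}=\bGamma\big[g(z)(1-\omega tz)/(1-tz)\big].
\label{conj}\ee
Using this to move all factors $\bA$ to the right in
$[\bC(t),\bC(u)]=0$, we find
\be
\bGamma\left[\frac{z-\omega z'}{(1-tz)(1-tz')(1-uz)(1-uz')}\right]=0.
\ee
The Taylor coefficients of the reciprocal of the denominator span the
symmetric polynomials in $z,z'$. Hence (\ref{exch}) holds, and with it
(\ref{univ}).

Finally, (\ref{conj}) with $g=1/(1-\omega tz)$ gives
$\bGamma(t)\bA(t)=\bA(t)\bGamma(\omega t)$. It follows that
$\bGamma(t)^n\bA(t)=\bC(t)\bGamma(\omega t)^{n-1}$, and by induction
\be
\bGamma(t)^N\prod_{n=0}^{N-1}\bA(\omega^nt)=\prod_{n=0}^{N-1}\bC(\omega^nt).
\ee
Thus $\bGamma(t)^N=(f_0/f)\one$. Comparing with (\ref{univ}) for the
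power series $g=1/(1-tz)$, we find $\bGamma_n^N=(-1)^{n(N-1)}m_n\one$.
Then (\ref{univ}) becomes (\ref{power}), which completes the proof of
(I).

\end{document}
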